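# Symmetries of transversely projective foliations without classification theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give direct proofs of the two main theorems of Lo Bianco, Rousseau and Touzet on transversely hyperbolic and transversely projective foliations. Earlier proofs rest on the classification of rank two local systems and flat connections. We replace it by linear Hodge theory and a pole estimate for the $p$-curvature.

## 1. Introduction

Let $\mathcal F$ be a singular holomorphic foliation of codimension one on a complex projective manifold $X$. A *fibration* is a dominant rational map with irreducible general fibre.

Call $\mathcal F$ *virtually additive* if its pull-back by some generically finite morphism is defined by a closed rational 1-form. Call $G\subset\operatorname{Bir}(X,\mathcal F)$ *transversely finite* if a finite index subgroup preserves each fibre of a fibration whose fibres are tangent to $\mathcal F$. For pseudo-automorphisms, this implies that a finite index subgroup preserves every leaf (Lemma 1), which is the conclusion in [LRT].

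**Theorem A.** *Suppose that $\mathcal F$ is transversely hyperbolic.*

1. *There are a generically finite morphism $\pi:X'\to X$, a morphism $h$ from $X'$ onto a projective variety $B$ of general type, and a foliation $\mathcal G$ on $B$ with $\pi^*\mathcal F=h^*\mathcal G$.*
2. *$\operatorname{Bir}(X,\mathcal F)$ is transversely finite.*
3. *No entire curve in $X$ is Zariski dense.*

**Theorem B.** *If $\mathcal F$ is transversely projective and not virtually additive, then $\operatorname{Bir}(X,\mathcal F)$ is transversely finite.*

### Previous work

Lo Bianco, Rousseau and Touzet [LRT] proved both theorems for pseudo-automorphisms, assuming $\kappa(X)\ge0$ in Theorem B. With Pereira [LPRT], they removed this assumption and extended transverse finiteness to dominant rational maps. This is the best result I know.

Both papers start from structure theorems for the foliation [To, LPT]. These depend on the Corlette–Simpson classification [CS], hence on nonabelian Hodge theory and harmonic maps to trees. For irregular singularities they also need reduction of singularities and Stokes theory. Both papers then apply positivity theorems for varieties carrying a variation of Hodge structure, and the classification of foliated surfaces with infinitely many symmetries [CF]. The general hyperbolicity theorems for linear representations [Ya, CCE, CDY] also rest on nonabelian Hodge theory.

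### What is new

The statements are known; the proofs are new, and use none of the results just mentioned. There are two arguments.

- **A linear Dirichlet problem** gives a proper pluriharmonic map into a convex subset of a Hilbert space. Its Gauss map yields general type and finiteness of symmetries, and Liouville's theorem handles entire curves (§§3–5).
- **One pole estimate** for the $p$-curvature treats irregular singularities, non-quasi-unipotent monodromy and affine monodromy together (§6).

I do not reprove the classification theorems, or the extension in [LPRT] to non-invertible maps.

Besides textbook material, we use three general results. Theorem A needs only the first.

**(S)** (Campana, Kollár [Ko, Ch. 3].) Let $U$ be smooth and quasi-projective, and let $\Lambda$ be a quotient of $\pi_1(U)$. There is a fibration of $U$ that contracts an irreducible subvariety through a very general point if and only if the fundamental group of its normalization has finite image in $\Lambda$.

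**(K)** (Katz [Ka, Thm. 13.0].) If almost all reductions of a flat algebraic connection have nilpotent $p$-curvature, then on every curve it has regular singularities and quasi-unipotent local monodromy.

**(C)** (Chudnovsky–Chudnovsky, André [An, 4.3.6 and 7.1.3].) If almost all reductions of a flat connection of rank one have zero $p$-curvature, it has a nonzero algebraic solution.

Several ideas are borrowed. Proper Hilbert space actions of subgroups of $GL_2$ come from [GHW], and Hilbert-valued harmonic maps on Kähler manifolds from [Mo, KS]. Using all places of a number field is an idea of Simpson (see [CS]), as is the Albanese argument in Lemma 6 (see [Si]). The closedness statement in §6.2 is a simple case of Bitoun's theorem [Bi], which we prove directly.

## 2. Algebraic preliminaries

Put $K=\mathbb C(X)$ and $G=\operatorname{Bir}(X,\mathcal F)$, and let $\omega$ be a rational 1-form defining $\mathcal F$. We aim for the condition
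$$\omega\in K\cdot d(K^G),\tag{$*$}$$
where the right side is the $K$-span of the differentials of invariant functions.

To prove $(*)$, we may replace $K$ by a finite extension, and $G$ by a group of lifts of a finite index subgroup. Indeed, the new invariant functions are algebraic over $K^G$.

**Lemma 1.** *If $(*)$ holds, then $G$ is transversely finite, and a finite index subgroup of $\operatorname{PsAut}(X,\mathcal F)$ preserves every leaf.*

*Proof.* The algebraic closure of $K^G$ in $K$ is finite over $K^G$, so it is fixed by a finite index subgroup $G_0$. It defines a fibration $h:X\dashrightarrow Y$, whose fibres are tangent to $\mathcal F$ by $(*)$.

Choose Zariski open sets such that $h:X^\circ\to Y^\circ$ is smooth with connected fibres and $\mathcal F$ is regular on $X^\circ$. Shrink $Y^\circ$ so that no divisor in $X\setminus X^\circ$ dominates a hypersurface of $Y^\circ$. A pseudo-automorphism in $G_0$ then sends a general point of any leaf meeting $X^\circ$ into $X^\circ$, hence into the same fibre and the same leaf. The other leaves are finite in number and are permuted. ∎

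After trivializing its bundle rationally, a transverse projective structure is a flat connection $d+\Omega$ with rational coefficients [LPT, §1]:
$$\Omega=\begin{pmatrix}\alpha&\beta\\ \omega&-\alpha\end{pmatrix},\qquad d\omega=2\alpha\wedge\omega,\quad d\alpha=\omega\wedge\beta,\quad d\beta=2\beta\wedge\alpha .$$
Gauge transformations are taken in $PGL_2(K)$, keeping $\Omega$ traceless. Let $\mathfrak g=\mathfrak{sl}_2(K)$, with the connection $\nabla=d+\operatorname{ad}\Omega$, and put $e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The following computations are classical.

**Lemma 2.** *Suppose that $\mathcal F$ is not virtually additive.*

1. *Over any finite extension of $K$, the Lie algebra $\mathfrak g$ has no nonzero flat element and no nontrivial flat automorphism.*
2. *$G$ acts semilinearly on $\mathfrak g$, preserving the bracket, $\nabla$ and the line $Ke$.*

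*Proof.* (1) If $\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)\neq0$ is flat, then $dc=2c\alpha-2a\omega$ and $da=b\omega-c\beta$. Hence $c\ne0$ and $\omega/c$ is closed, which is excluded. If $\operatorname{Ad}P$ is flat and $\det P=1$, then the traceless part of $P$ is flat, so $P=\pm1$.

(2) Upper triangular gauge transformations rescale $\omega$ and add multiples of $\omega$ to $\alpha$. So a unique such transformation brings any other structure to the given $\omega$ and $\alpha$. Its third form is then $\beta+f\omega$, and the last structure equation gives $df\wedge\omega+2f\,d\omega=0$. Thus $\sqrt f\,\omega$ is closed, and $f=0$. Apply this to $g^*\Omega$ for $g\in G$. ∎

In particular, $G$ *preserves* the projective monodromy $\rho$: for each $g$, the representations $g^*\rho$ and $\rho$ are conjugate on a Zariski open set.

By Selberg's lemma, the image of $\rho$ has a torsion-free subgroup of finite index. Intersecting the finitely many subgroups of that index, we may take it characteristic. We call a smooth projective model $X'\to X$ of the corresponding cover the *torsion-free cover*. Every birational map preserving $\rho$ lifts to it.

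## 3. A linear Dirichlet problem

**Lemma 3.** *Let $k$ be $\mathbb C$ or a finite extension of $\mathbb Q_p$. Then $PGL_2(k)$ acts isometrically on a real affine Hilbert space $H$, preserving a nonempty closed convex set $Q$, with the following properties.*

1. *The action is proper: $\|gy-y\|\to\infty$ as $g\to\infty$.*
2. *The continuous affine functions that are bounded on $Q$ separate the points of $H$.*
3. *If $\gamma_1,\dots,\gamma_m$ generate an unbounded Zariski dense subgroup, then the linear part of the action satisfies $\|\xi\|\le C\max_j\|\gamma_j\xi-\xi\|$ for some $C$ and all $\xi$.*

*Proof.* In each case $Q$ is the closed convex hull of the orbit of a base point $o$.

For $p$-adic $k$, let $\mathcal E$ be the set of oriented edges of the Bruhat–Tits tree. Let $o$ be the indicator function of the edges pointing towards a fixed vertex $x$, and put $H=o+\ell^2(\mathcal E)$. Then $\|go-o\|^2=2d(gx,x)$, and all coordinates lie in $[0,1]$ on $Q$. This gives (1) and (2).

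For $k=\mathbb C$, let $H$ be the completion of $C^\infty(S^2)/\mathbb R$ in the conformally invariant norm $\|d\xi\|_{L^2}$. Put $o=0$ and $g^{-1}\cdot\xi=\xi\circ g+\log|g'|$, where $|g'|$ is the spherical derivative. The curvature equation $\Delta\log|g'|=1-|g'|^2$ gives
$$\langle\log|g'|,\xi\rangle=\int_{S^2}(|g'|^2-1)\,\xi .$$
For smooth $\xi$ this is bounded by $8\pi\sup|\xi|$, proving (2). For $\xi=\log|g'|$ the integrand is nonnegative, and it tends to infinity almost everywhere when $g(z)=\lambda z$ and $\lambda\to0$. Fatou's lemma and the Cartan decomposition give (1).

If (3) fails, there are almost invariant unit vectors $\xi_n$. The densities $|d\xi_n|^2$, or $\xi_n^2$, then accumulate at an invariant probability measure on the sphere, or on the compactified tree. An unbounded group contains a sequence contracting the complement of a point to a point, so this measure has atoms. The atoms of largest mass form a finite invariant set. The group is therefore bounded or not Zariski dense. ∎

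Let $D\subset X$ be a simple normal crossing divisor, and $U=X\setminus D$. For Theorem A one may take $D=\emptyset$ and skip all boundary estimates.

**Lemma 4.** *Let $\rho:\pi_1(U)\to PGL_2(k)$ be unbounded and Zariski dense, with unipotent monodromy around $D$. There is an equivariant pluriharmonic map $u:\widetilde U\to Q$ with the following properties.*

1. *Along any holomorphic disc in $X$ meeting $D$ only at $t=0$, we have $\partial u=o(1)\,dt/t$. Moreover, the $u$-length of the coordinate circle around a component of $D$ tends uniformly to zero near that component.*
2. *$du$ vanishes on algebraic subvarieties with finite monodromy.*
3. *If $g$ is birational and $g^*\rho=P\rho P^{-1}$, then $u\circ\tilde g=Pu$ for the corresponding lift $\tilde g$.*

*Proof.* Give $U$ a complete Kähler metric of Poincaré type. Locally $D=\{z_1\cdots z_l=0\}$. With $y_j=-\log|z_j|$, the metric is comparable to
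$$\sum_{j\le l}y_j^{-2}|dz_j/z_j|^2+\sum_{j>l}|dz_j|^2 .$$

*Finite energy.* The local monodromy consists of translations $w\mapsto w+a_j$ in a common coordinate on $\mathbb P^1$. If $l=0$ or $k$ is $p$-adic, it fixes a point of $H$, which gives a constant local equivariant map. Otherwise use $z\mapsto g_zo$, where
$$g_z(w)=(y_1+\dots+y_l)\,w+\sum_{j\le l}a_j\frac{\arg z_j}{2\pi}.$$
This map has bounded derivative, since $g_z^{-1}dg_z$ is bounded. Two local maps therefore differ by $O(1+\sum_{j\le l}|\log y_j|)$, which is square integrable. A partition of unity on $X$ now gives an equivariant map of finite energy.

*Minimization.* Let $w$ be the difference of two equivariant maps of finite energy, and let $\xi$ be its mean on a fixed ball of $\widetilde U$. The usual Poincaré inequality bounds each $\|\gamma_j\xi-\xi\|$ by $C\|dw\|_{L^2(U)}$. By Lemma 3(3), $\|dw\|_{L^2(U)}$ therefore controls $w$ in $L^2_{\rm loc}$. So the maps of finite energy form an affine Hilbert space, on which the energy has a unique minimizer $u$. Nearest-point projection to $Q$ is equivariant and 1-Lipschitz, so $u$ takes values in $Q$.

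The form $du$ is harmonic and $L^2$, with values in a flat Hilbert bundle. By the Kähler identities, so is $\theta=\partial u$. On a complete manifold, $L^2$ harmonic forms are closed; the usual cut-off proof does not depend on the rank of the bundle. Hence $\theta$ is closed and holomorphic, and $u$ is pluriharmonic.

*Proof of (1).* Write $\theta=\sum_{j\le l}\theta_j\,dz_j/z_j+\sum_{j>l}\theta_j\,dz_j$. The function $\|\theta_j\|^2$ is plurisubharmonic, so its torus average $m_j(y_1,\dots,y_n)$ is convex.

It is nonincreasing in each $y_i$. For $i>l$ this is automatic. For $i\le l$ it would otherwise grow at least linearly, contradicting integrability against $dy_i/y_i^2$. When $j\le l$, the $L^2$ condition makes $m_j$ integrable against $dy_j$, so $m_j\to0$ as $y_j\to\infty$.

Now apply the submean inequality on unit polydiscs in the coordinates $\log z_i$. On a smaller chart, every $\theta_j$ is bounded, and for $j\le l$ we have $\theta_j\to0$ uniformly as $z_j\to0$. This proves (1).

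*Proof of (2) and (3).* Let $w$ be a harmonic section of a flat Hilbert bundle on an algebraic curve, with $\|dw\|=o(1/|t|)$ at the punctures. Then $\|w\|$ is subharmonic and $o(\log 1/|t|)$, hence constant. Since $\Delta\|w\|^2=2\|dw\|^2$, we get $dw=0$.

For (2), apply this to $u-o$ on finite covers of curves in the subvariety. For (3), apply it to $u-P^{-1}u\circ\tilde g$ on all curves in a Zariski open set. This difference is then an invariant vector, and it vanishes by Lemma 3(3). ∎

## 4. The fibration of a Zariski dense representation

**Proposition 5.** *Let $\rho:\pi_1(U)\to PGL_2(\mathbb C)$ have torsion-free, Zariski dense image $\Gamma$, and nontrivial unipotent monodromy around each component of $D$. There is a fibration $h:X\dashrightarrow B$, with $B$ smooth and projective, such that:*

1. *$\rho$ is trivial on the general fibre;*
2. *the birational maps preserving $\rho$ act on $B$ through a finite group.*

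*If $D=\emptyset$, then moreover:*

3. *$\rho$ comes from $\pi_1(B)$, and $B$ is of general type;*
4. *if $S$ is a Riemann surface without nonconstant bounded harmonic functions, then no holomorphic map $c:S\to X$ with $c^*\rho$ trivial is Zariski dense.*

*Proof.* **Specializations.** Lift generators of $\Gamma$ to $SL_2(R)$, with $R\subset\mathbb C$ a finitely generated ring. Localize $R$ so that no homomorphism $\lambda:R\to\overline{\mathbb Q}$ kills a meridian of $D$. We consider the specializations $\rho_\lambda$ that are Zariski dense.

Every $a\in\Gamma\setminus\{1\}$ keeps infinite order in one of them. To see this, choose a conjugate $b$ of $a$ in $\Gamma$ sharing no fixed point with $a$, and invert $\operatorname{tr}[a,b]-2$. If $\operatorname{tr}a$ is algebraic, take any $\lambda$. Otherwise choose $\lambda$ sending $\operatorname{tr}a$ to a large integer. The images of $a$ and $b$ have infinite order and no common fixed point, so they generate a Zariski dense group.

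Each $\rho_\lambda$ is defined over a number field. It is unbounded at only finitely many places, and its image is discrete in the product of the groups $PGL_2(k_v)$ at these places. We take $k_v=\mathbb C$ at archimedean places.

Take a nonempty finite set of dense specializations, and let $\Lambda$ be the image of their product. Let $\widetilde U$ now be the $\Lambda$-cover. The product of the maps of Lemma 4, over all their unbounded places, is a map
$$u:\widetilde U\to Q\subset H,$$
and $\Lambda$ acts properly on the product space $H$. Choose the finite set so that the generic rank $r$ of $\theta=\partial u:T\widetilde U\to H_{\mathbb C}$ is maximal.

**The map $u$ is proper.** Put
$$\delta(x)=\min\{\|\gamma u(x)-u(x)\|:\gamma\in\Lambda\text{ of infinite order}\}.$$
Since $\Lambda$ acts properly, $\delta$ is a positive continuous function on $U$. By Lemma 4(1), it tends to zero at $D$. The preimage under $u$ of a compact set therefore lies over a compact subset of $U$. As $\Lambda$ acts properly, this preimage is compact.

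**The Gauss map.** For $x\in\widetilde U$, consider the closed analytic set
$$Z_x=\{x'\in\widetilde U:\operatorname{im}\theta_{x'}\subset\operatorname{im}\theta_x\}.$$
On a connected component of $Z_x$, the map $u$ takes values in a finite-dimensional affine subspace. By Lemma 3(2), this subspace meets $Q$ in a compact set. So the component is compact, and $u$ is constant on it by the maximum principle.

Suppose $\theta_x$ has rank $r$. Near $x$, the form $\theta$ is the differential of a holomorphic map of constant rank, so its image is constant along the leaves of $\ker\theta$. Together with the previous paragraph, this gives:
$$\text{the germ of $Z_x$ at $x$ is the leaf of $\ker\theta$.}\tag{4.1}$$

Let $h$ be the fibration (S) for $\Lambda$. By (4.1) and Chow's theorem, the general leaves of $\ker\theta$ are open in projective subvarieties with finite monodromy. So $h$ contracts the very general ones. Conversely, $\theta$ vanishes on very general fibres of $h$ by Lemma 4(2). Thus $\ker\theta=\ker dh$ wherever both maps have maximal rank.

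**Proof of (1).** By maximality of $r$, the maps attached to any other dense specialization are also constant on the lifts of a general fibre. So the monodromy of the fibre is finite in every dense specialization. It is therefore trivial.

**Proof of (2).** If $g$ preserves $\rho$, it preserves the adjoint character of each $\rho_\lambda$. This character determines a Zariski dense representation in $PGL_2(k_v)$ up to conjugacy. By Lemma 4(3), $u\circ\tilde g=Pu$ for some $P\in\prod PGL_2(k_v)$ normalizing $\Lambda$. Hence $g$ preserves $\delta$ and acts on $B$.

Suppose that $g_1,g_2,\dots$ act differently on $B$. Take a very general $x\in U$, so that the points $h(g_mx)$ are distinct, and fix a lift $\tilde x$. Since $\delta(g_mx)=\delta(x)$, we can choose the lifts $\tilde g_m$ so that the points $x_m=\tilde g_m\tilde x$ stay in a compact set. For each $\gamma$ in a finite generating set of $\Lambda$,
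$$\|P_m\gamma P_m^{-1}u(x_m)-u(x_m)\|=\|\gamma u(\tilde x)-u(\tilde x)\|.$$
By properness, $P_m\gamma P_m^{-1}$ takes finitely many values. The centralizer of $\Lambda$ is trivial, so after passing to a subsequence, $P_m$ is constant.

Then $\operatorname{im}\theta_{x_m}$ is constant, and all $x_m$ lie in $Z_{x_1}$. Infinitely many lie in one irreducible component, which $h$ contracts. This is a contradiction.

**Proof of (3).** Blow up so that $h$ is a morphism. By (1), $\rho$ descends to a Zariski open subset of $B$. A power of each boundary meridian lifts to the boundary of a disc in $X$. Since $\Gamma$ is torsion-free, $\rho$ descends to $\pi_1(B)$.

Repeat the construction on $B$ with the same specializations. The resulting map pulls back to $u$, by the argument for Lemma 4(3). So on $B$ the form $\theta$ has generic rank $r=\dim B$.

After blowing up $B$, the coefficients of $\bigwedge^r\theta$ generate the ideal of an effective divisor $Z$. Then $\bigwedge^r\theta$ embeds the dual of $M=K_B-Z$ as a line subbundle of a flat Hilbert bundle. The curvature of $M$ is the pull-back of the Fubini–Study form by the Gauss map $x\mapsto\bigwedge^r\operatorname{im}\theta_x$. By (4.1), this map is generically an immersion. So $M$ is nef and $M^r>0$. Thus $M$ is big, and so is $K_B$.

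**Proof of (4).** Lift $c$ to $\tilde c:S\to\widetilde U$. By Lemma 3(2), $u\circ\tilde c$ is constant, so $c$ is tangent to $\ker\theta$. Its image lies in a fibre of $h$, or in the proper algebraic subset where $h$ is undefined or $\theta$ or $dh$ drops rank. Finally, $\dim B>0$ by (1). ∎

## 5. Proof of Theorem A

Recall the definition in [LRT]. A transverse hyperbolic structure is a nonzero closed positive current $T$ such that, for local generators $\omega_0$ of $N^*_{\mathcal F}$,
$$T=ie^{2\psi}\omega_0\wedge\bar\omega_0,\qquad \tfrac i\pi\partial\bar\partial\psi=T+[N],$$
where $N$ is an effective $\mathbb Q$-divisor. On $X_0=X\setminus(\operatorname{Supp}N\cup\operatorname{Sing}\mathcal F)$, it is the pull-back of a Poincaré metric by a developing map $F:\widetilde X_0\to\mathbb D$. Let $\rho$ be its monodromy.

**Local monodromy.** Since $\psi$ is plurisubharmonic, $T$ has locally bounded coefficients, hence continuous potentials. Thus $\psi=\sum\nu_j\log|f_j|+\psi_0$, where $N=\sum\nu_j\{f_j=0\}$ and $\psi_0$ is continuous.

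Consider a disc in $X$ that is not tangent to $\mathcal F$ and lies in $X_0$ for $t\ne0$. Near $t=0$, the induced metric is
$$|t|^{2\nu}e^{w(t)}|dt|^2,\qquad \nu\in\mathbb Q_{\ge0},\quad w\text{ continuous}.\tag{5.1}$$
So $F$ converges at the puncture to a point of $\mathbb D$ fixed by the local monodromy. Taking this point as origin, $F$ is $t^a$ times a unit, and (5.1) gives $a=1+\nu$. The local monodromy therefore has finite order.

It follows that on the torsion-free cover $X'$, the representation $\rho$ extends to $\pi_1(X')$. The bounded map $F$ extends to $\widetilde{X'}\to\mathbb D$.

**Zariski density.** If $\rho$ is not Zariski dense, then after a finite étale cover it fixes a point of $\mathbb P^1$. If the point is not on $\partial\mathbb D$, we may assume that $\rho$ consists of rotations. Then $|F|$ descends to a compact manifold, and $F$ is constant, which is absurd. Otherwise, view $F$ as a map to the upper half-plane with affine monodromy. Then $d^c\log\operatorname{Im}F$ descends, and its differential is a nonzero semidefinite $(1,1)$-form. This contradicts Stokes' theorem on a compact Kähler manifold.

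So Proposition 5 applies to $X'$ with $D=\emptyset$. Blow up $X'$ so that $h:X'\to B$ is a morphism.

**Proof of (1).** The general fibre of $h$ is compact with trivial monodromy, so $F$ is constant on it. Thus $F$ descends over a Zariski open subset of $B$, and it extends to $\widetilde B$ by boundedness. Its differential defines $\mathcal G$.

**Proof of (3).** Suppose $c:\mathbb C\to X$ is Zariski dense. The pseudometric $c^*T$ is continuous, and has constant negative curvature wherever it is positive. By Ahlfors' lemma it vanishes.

Let $S_0\subset\mathbb C$ be the preimage of a Zariski open subset of $X_0$ over which $X'$ is finite étale. Its complement is discrete. Since $F\circ c$ is locally constant, the monodromy of $S_0$ is a group of rotations. It is generated by meridians, and these have finite order because $\rho$ extends to $X'$. So it is a torsion group.

The monodromy is therefore trivial on a component $S$ of $S_0\times_XX'$. As a finite cover of $S_0$, the surface $S$ has no nonconstant bounded harmonic function. This contradicts Proposition 5(4).

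**Proof of (2).** Suppose first that $\mathcal F$ has no nonconstant rational first integral. Then it is not virtually additive. Indeed, suppose a closed rational form, locally $dz$, defines it on a cover of $X'$. The Schwarzian $\{F,z\}$ is a rational first integral, hence constant. So $F$ is a Möbius function of $z$ or of $e^{az}$, and the monodromy is virtually abelian. This contradicts Zariski density.

Fix a rational form $\alpha$ with $d\omega=2\alpha\wedge\omega$. Normalize the local matrices $\left(\begin{smallmatrix}0&0\\dF&0\end{smallmatrix}\right)$ to the given $\omega$ and $\alpha$, as in Lemma 2. The resulting form $\beta$ is independent of the branch of $F$ and meromorphic on $X'$, hence rational on $X$. This is a projective structure with monodromy $\rho$.

By Lemma 2, $G$ preserves $\rho$ and lifts to $X'$. By Proposition 5(2), the lifts act on $B$ through a finite group. With part (1), this gives $(*)$.

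Suppose now that $\mathcal F$ is given by a fibration over a curve $C$ of genus $g$, and resolve it to a morphism. Let $\Sigma\subset C$ be the finite set of points at which there is no local holomorphic section. A local section can be moved off any proper subvariety and then transported by a birational map. So $G$ preserves $\Sigma$.

The transverse metric descends to $C$ minus a finite set. A disc as in (5.1), mapping to $C$ with local degree $m$, shows that the cone angle at its centre is $2\pi(1+\nu)/m$. All angles are therefore positive, and they are at least $2\pi$ outside $\Sigma$. Gauss–Bonnet gives $2g-2+|\Sigma|>0$. Hence $\operatorname{Aut}(C,\Sigma)$ is finite, and $(*)$ holds. ∎

## 6. Proof of Theorem B

Let $L\supset\mathbb C$ be a subfield that is algebraically closed in $K$. Let $\mathfrak g_L\subset\mathfrak g$ consist of the elements killed by $\nabla_\partial$ for all $\partial\in\operatorname{Der}_LK$. By flatness, it is a Lie algebra with connection over $L$, and $K\otimes_L\mathfrak g_L\to\mathfrak g$ is injective.

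It suffices to prove the following, after the replacements allowed in §2.

**Claim.** *There is a $G$-stable $L$, on which $G$ acts through a finite group, such that $\mathfrak g=K\otimes_L\mathfrak g_L$.*

Indeed, let $G_0$ be the kernel of the action on $L$. Its action on $\mathfrak g_L$ extends $K$-linearly to flat automorphisms of $\mathfrak g$, so it is trivial by Lemma 2. Write a generator $e'$ of $Ke$ in a basis of $\mathfrak g_L$, with one coordinate equal to $1$. All its coordinates are $G_0$-invariant. So $\nabla e'$ has coefficients in $K\cdot d(K^{G_0})$. Modulo $Ke$, it equals $\omega$ times a nonzero vector. This proves $(*)$.

To prove the Claim, define the data over a finitely generated ring $R\subset\mathbb C$ that is smooth over $\mathbb Z[1/2]$. A *reduction* is a homomorphism $s:R\to\overline{\mathbb F}_p$, and a set of reductions is *dense* if their kernels intersect in $0$. We enlarge $R$ freely; the extensions of a dense set of reductions again form a dense set.

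For each reduction, the $p$-curvature
$$\Psi(\partial)=(\partial+\Omega(\partial))^p-(\partial^p+\Omega(\partial^p))$$
is $p$-linear in $\partial$, and its values are commuting flat elements of $\mathfrak g_s$ [Ka, §5]. Either it is nilpotent for all $s$ after localizing $R$, or it is non-nilpotent for a dense set of $s$.

### 6.1. Nilpotent $p$-curvature

By (K), the connection has regular singularities, so Deligne's Riemann–Hilbert correspondence [D1] applies.

The monodromy is Zariski dense. Otherwise a finite index subgroup fixes a line, which gives a rank one subconnection of $d+\Omega$ over a finite extension of $K$. Its $p$-curvatures vanish, so by (C) it has an algebraic solution $v\neq0$. Then $\det(v,\cdot)\,v$ is a flat element of $\mathfrak g$, contradicting Lemma 2.

Pass to the torsion-free cover, with normal crossing boundary. By (K), each local monodromy is unipotent. Discard the boundary components where it is trivial, and apply Proposition 5. The field $L=\mathbb C(B)$ is $G$-stable with finite action. The local system of $\mathfrak g$ comes from a Zariski open subset of $B$, and by regularity so does the connection. This proves the Claim.

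### 6.2. Non-nilpotent $p$-curvature

Call a prime divisor *null* for a rational 1-form $\eta$ if $\eta$ is regular at its generic point and restricts to zero on it.

**Lemma 6.** *Every closed rational 1-form $\eta$ is pulled back by a rational map $a$ that contracts all null divisors, on every smooth model, to points.*

*Proof.* Let $V$ be an affine open set where $\eta$ is regular. Its quasi-Albanese map lifts to the universal vector extension, whose invariant forms represent all of $H^1(V,\mathbb C)$ [D2, §10.1]. Add a factor $\mathbb G_a$ to account for an exact form. We get $\eta=a^*\xi$, with $\xi$ an invariant form on a connected commutative algebraic group $A$.

Passing to a quotient, we may assume that $\xi$ vanishes on no algebraic subgroup of positive dimension. The linear part of $A$ then has at most one additive factor. On it, $\xi=\sum\lambda_j\,dz_j/z_j+dz_0$, where the $\lambda_j$ are linearly independent over $\mathbb Q$ and the last term may be absent.

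At the generic point of a null divisor $E$, write $a$ as the sum of a regular map and a rational map $(z_j)$ to the linear part. Since $\eta$ is regular, $z_0$ has no pole and the other $z_j$ are units. So $a$ is regular there. Then $\xi$ vanishes on the connected algebraic subgroup generated by $a(E)-a(E)$, so $a(E)$ is a point. ∎

Fix a dense set of reductions with non-nilpotent $p$-curvature. We use the following *lifting principle*: rational functions $f_s$ whose poles are bounded by a fixed divisor are the reductions of one $f\in K$, after enlarging $R$ and passing to a dense set of extensions.

Indeed, the $f_s$ are points of a fixed affine space over $R$. Take a component of their Zariski closure that dominates $\operatorname{Spec}R$, and embed its coordinate ring in $\mathbb C$ over $R$. The same argument applies to tuples of functions.

**Step 1: an invariant closed form.** Over an extension of $K_s$ of degree at most two, all $\Psi(\partial)$ are multiples of a flat traceless matrix $\sigma_s$ with $\sigma_s^2=1$. The coefficients have zero differential, so they are $p$-th powers. Thus there is a nonzero 1-form $\eta_s$ with
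$$\Psi(\partial)=\eta_s(\partial)^p\,\sigma_s .\tag{6.1}$$

The form $\eta_s$ is closed. To see this, lift $s$ to $W_2(\overline{\mathbb F}_p)$, and lift an eigenframe of $\sigma_s$. In this frame, the off-diagonal entries of the connection are divisible by $p$. By flatness, the diagonal entry $\tau$ belonging to the eigenvalue $1$ is closed modulo $p^2$. Modulo $p$, the rank one formula for $p$-curvature gives $\eta_s=\tau-\mathrm C\tau$, where $\mathrm C$ is the Cartier operator.

Write $\mathrm C\tau=\sum c_i\,dx_i$ in étale coordinates. Choosing lifts, we have
$$\tau=df+\sum c_i^px_i^{p-1}dx_i+p\epsilon\pmod{p^2}.$$
Dividing $d\tau=0$ by $p$ gives $\sum c_i^{p-1}x_i^{p-1}dc_i\wedge dx_i+d\epsilon=0$. Applying $\mathrm C$ gives $\sum dc_i\wedge dx_i=0$. Hence $d\eta_s=0$.

Each application of $\partial_i+\Omega(\partial_i)$ increases poles by at most a fixed divisor $D_0$. So the poles of $\Psi(\partial_i)$ are bounded by $pD_0$. Since
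$$\bigl(\eta_s(\partial_i)\eta_s(\partial_j)\bigr)^p=\tfrac12\operatorname{tr}\bigl(\Psi(\partial_i)\Psi(\partial_j)\bigr),$$
the coefficients of the symmetric square $\eta_s^2$ lie in $K_s$ and have poles bounded by $2D_0$. By the lifting principle, the $\eta_s^2$ are the reductions of a symmetric differential $q$ of rank one.

This $q$ is $G$-invariant, because its reductions are determined by $(\mathfrak g,\nabla)$. After an extension of $K$ of degree at most two, $q=\eta^2$ with $\eta$ closed. Passing to lifts or to a subgroup of index two, we may assume that $G$ preserves $\eta$. Choose the signs in (6.1) so that $\eta$ reduces to $\eta_s$. Finally, blow up $X$ so that the map $a$ of Lemma 6 is a morphism to a projective variety.

**Step 2: if a prime divisor $E$ is not null, the pole order of $\sigma_s$ along $E$ is bounded independently of $s$.**

A fixed change of frame or ramified cover does not affect boundedness. Take coordinates $t,x_2,\dots,x_n$ with $E=\{t=0\}$. Using a cyclic vector, arrange that
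$$\Omega(t\partial_t)=\begin{pmatrix}0&r\\1&0\end{pmatrix}.$$

Suppose $r$ is regular along $E$. By shearing, arrange that the eigenvalues of the residue do not differ by a nonzero integer. Then all $\Omega(\partial_{x_j})$ are regular: by flatness, the leading coefficient $M$ of a pole of order $m>0$ would satisfy $[\operatorname{Res},M]=mM$. So $\Psi(\partial)$ is regular for $\partial=t\partial_t,\partial_{x_2},\dots,\partial_{x_n}$. As $E$ is not null, one of these $\eta(\partial)$ has order $\le0$ along $E$. By (6.1), $\sigma_s$ is regular in this frame.

Suppose $r$ has a pole. After replacing $t$ by a square root, its order is $2m$ with $m\ge1$. Change frame by $\operatorname{diag}(1,t^m)$, and put $\partial=t^{m+1}\partial_t$. Now $M=\Omega(\partial)$ is regular and invertible along $E$. Since $\partial$ maps regular functions to multiples of $t$, and $\partial^p$ is a constant multiple of $t^{m(p-1)}\partial$, we have $\Psi(\partial)\equiv M^p\pmod t$. So $\sigma_s=\Psi(\partial)/\sqrt{-\det\Psi(\partial)}$ is again regular.

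**Step 3: $a(X)$ is a curve.** By (6.1), the poles of $\sigma_s$ lie on a fixed finite set of divisors, namely the poles of $\Omega$ and the zeros of $\eta$. By Step 2 and Lemma 6, the polar divisor of each entry of $\sigma_s$ has the form $P_0+P_1$. Here $P_0$ is bounded, and $P_1$ is supported on fixed divisors $E_j$ that $a$ contracts to points.

Suppose $\dim a(X)\ge2$. Pair divisors by intersecting them with $n-2$ ample classes. By the Hodge index theorem on a general complete intersection surface, the matrix $(E_i\cdot E_j)$ is negative definite. The divisor $P_0+P_1$ is linearly equivalent to the divisor of zeros of the entry, which has no component in common with $P_1$. Hence
$$-P_1^2\le P_0\cdot P_1 .$$
This bounds $P_1$. By the lifting principle, the $\sigma_s$ then lift to a nonzero flat element of $\mathfrak g$, contradicting Lemma 2.

So $a(X)$ is a curve. Let $X\to C$ be the Stein factorization, and put $L=\mathbb C(C)$. The form $\eta$ comes from $C$. The field $L$ is its field of rational first integrals, so it is $G$-stable.

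**Step 4: $\mathfrak g=K\otimes_L\mathfrak g_L$.** The $E_j$ are vertical, so the $\sigma_s$ have bounded poles on the generic fibre of $X\to C$. The elements of $\mathfrak g_L$ obeying this bound are the solutions of a finite linear system over $L$. After localizing $R$, the solution space commutes with reduction. Since $\det\sigma_s\ne0$, some $v\in\mathfrak g_L$ has $\det v\ne0$.

If $\dim_L\mathfrak g_L=1$, then $v/\sqrt{\det v}$ is flat, contradicting Lemma 2. If the dimension is $2$, then $\mathfrak g_L$ has a basis $v_0,v_+$ with $[v_0,v_+]=2v_+$. There is a unique $v_-\in\mathfrak g$ with $[v_0,v_-]=-2v_-$ and $[v_+,v_-]=v_0$. Differentiating these equations along $\operatorname{Der}_LK$ shows that $v_-\in\mathfrak g_L$, which is absurd. So the dimension is $3$.

**Step 5: $G$ acts finitely on $C$.** By Tsen's theorem, $\mathfrak g_L\simeq\mathfrak{sl}_2(L)$. So (6.1) and Step 2 hold on $C$.

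Let $\Sigma$ be the set of points of $C$ that are not poles of $\eta$, and at which either $\eta$ vanishes or the connection $\mathfrak g_L$ has a pole in every frame. This set is finite and $G$-invariant.

Suppose $\Sigma$ is empty. At the poles of $\eta$, the poles of $\sigma_s$ are bounded by Step 2. Elsewhere, (6.1) shows that $\operatorname{ad}\sigma_s$ is regular in a pole-free frame. So the $\sigma_s$ again lift to a nonzero flat element, a contradiction.

A finite index subgroup of $G$ therefore fixes a point of $\Sigma$. In a suitable coordinate at that point, $\eta=d(z^m)$ with $m\ge1$. An automorphism fixing the point and preserving $\eta$ has the form $z\mapsto\zeta z$ with $\zeta^m=1$. So the action on $C$ is finite. This proves the Claim, and Theorem B. ∎
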